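\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{prop}{Proposition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\lo}{\mathsf{l}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{Approximating all Narain CFTs by codes on finite fields of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A self-dual code on $F_p$ defines a Narain CFT. We prove an approximate converse that is uniform in the central charge $n\geq3$. Every Narain CFT with spectral gap $\Delta$ is reproduced by a self-dual code on $F_p$, with exact spins and with all scaling dimensions correct up to a factor $1+\eps$, for every prime $p$ larger than a fixed power of $n/(\eps\min\{1,\Delta\})$. Polynomial dependence on each parameter is necessary, and the statement fails for $n\leq2$. Consequently, codes on fields of size polynomial in $n$ attain the largest spectral gap of all Narain CFTs up to an error that vanishes with $n$.}

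\begin{document}
\maketitle
\flushbottom

\section{Introduction}
Error-correcting codes give a finite description of certain two-dimensional conformal field theories (CFTs). For Narain CFTs, the theories of $n$ compact bosons \cite{narain}, such a description was found for binary codes by Dymarsky and Shapere \cite{DS}. Yahagi \cite{Y} and, independently, Angelinos, Chakraborty and Dymarsky \cite{ACD} extended it to odd primes $p$. A self-dual code in $F_p^{2n}$ gives a Narain CFT whose spectral gap and partition function are determined by the distance and the enumerator polynomial of the code. Further extensions appear in \cite{KNO,AKNOY}.

These theories look very special. The target is a cubic torus of fixed size, and each component of the $B$-field takes only $p$ values. One may therefore ask how much of the $n^2$-dimensional moduli space they reach. In \cite{Y} the largest gaps of code theories were computed for small $n$ and $p$. For $n=2$ they were shown never to exceed $1/\sqrt3$, whereas the $SU(3)_1$ theory has gap $2/3$. General $n$ and the limit $p\to\infty$ were left open.

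Later work has mostly studied averages. Code theories reach the Narain ensemble value $n/(2\pi e)$ of the gap at large $n$ \cite{ACHT,ACD}, and it was conjectured in \cite{ACD} that optimal Narain theories always come from codes, if more general alphabets and embeddings are allowed. Aharony, Dymarsky and Shapere \cite{ADS} conjectured that the code average becomes the Narain average as $p\to\infty$; see also \cite{Cooper}. Whether code theories fill the moduli space densely and homogeneously is listed as an open question in \cite{DHM}. At fixed $n$, this is the kind of question that equidistribution theorems for Hecke points address \cite{COU,GM}. A direct use of them, however, compares an operator norm bound of the form $p^{-O(n)}$ with the volume of a small ball in $n^2$ dimensions, and so asks for $p$ exponentially large in $n$.

In this paper we show that a polynomially large $p$ is enough, for every individual theory. There is an absolute constant $C$ such that, if $n\geq3$, $0<\eps\leq1$ and
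\begin{equation}\label{eq:main}
	p\geq\left(\frac{n}{\eps\min\{1,\Delta\}}\right)^{C},
\end{equation}
then every Narain CFT with gap $\Delta$ is matched by a code theory on $F_p$. The primaries correspond one to one, with equal spins and with dimensions that agree up to a factor $1+\eps$. Let $\Delta_p(n)$ be the largest gap of a code theory and $\Delta_*(n)$ the supremum over all Narain CFTs. It follows that
\begin{equation}\label{eq:gapintro}
	0\leq\Delta_*(n)-\Delta_p(n)\leq2n^2p^{-1/C}\qquad(n\geq3).
\end{equation}
So the loss found in \cite{Y} at $n=2$ does not occur for any larger $n$, and the conjecture of \cite{ACD} holds approximately within the simplest construction. Table \ref{tab:limit} lists the limits.

\begin{table}[tbp]
	\caption{The limit of the largest gap of code theories. The last row is taken from \cite{ACHT} for $n=1,4$, from \cite{CJ} for $n=2,3$ and from \cite{Mehra} for $n=5$.}
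	\label{tab:limit}
	\centering
	\begin{tabular}{c||c|c|c|c|c|c}
	$n$ & $1$ & $2$ & $3$ & $4$ & $5$ & $\geq6$ \\ \hline\hline
	$\lim_{p\to\infty}\Delta_p(n)$ & $0$ & $1/\sqrt3$ & $3/4$ & $1$ & $1$ & $\Delta_*(n)$ \\ \hline
	$\Delta_*(n)$ & $1/2$ & $2/3$ & $3/4$ & $1$ & $1$ & $\Delta_*(n)$ \\ \hline
	\end{tabular}
\end{table}

The proof uses Hecke operators only for $SL_2$ and $SL_4$, which is why $C$ does not depend on $n$. We write the given theory as a product of 21 shifts of the $B$-field and of its T-dual, and round the shifts using 21 different primes. The rounded lattice is diagonal in a small integral basis. It then splits into blocks with two or three bosons, which can be approximated separately with the same prime $p$. A Euclidean precursor is the approximation of lattices by integer lattices with cyclic quotient \cite{PS}, where the modulus is the whole index of the lattice.

The paper is organized as follows. Section \ref{sec:pre} fixes the notation and states the results that we quote. Section \ref{sec:main} contains the main result. Subsection \ref{sec:frame} finds a duality frame with bounded moduli, and subsection \ref{sec:approx} constructs the code. Subsection \ref{sec:quantities} treats the gap and the partition function, and subsection \ref{sec:sharp} shows that the form of \eqref{eq:main} is necessary. An auxiliary estimate on lattice bases is proved in Appendix \ref{app:basis}.

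\section{Preliminaries}\label{sec:pre}
We write $\langle x,y\rangle$ and $|x|$ for the Euclidean inner product and norm, and $\|\cdot\|$ for the operator norm. For arguments that are at least $1$, the symbol $\poly(a,b,\dots)$ means $(2ab\cdots)^{C'}$, where $C'$ is an absolute constant that may change between occurrences. In particular $C'$ never depends on $n$.

\subsection{Narain CFTs}
We use the metric
\begin{equation}
	g=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad x\cdot y=x^Tgy
\end{equation}
on $\R^{2n}$. A Narain lattice $\Lambda\subset\R^{2n}$ is a lattice that is even and self-dual for $g$. A vector $x\in\Lambda$ labels a $U(1)^n\times U(1)^n$ primary with dimension $\Delta(x)=|x|^2/2$ and spin $\ell(x)=x\cdot x/2$. The spectral gap is $\Delta(\Lambda)=\min_{x\neq0}\Delta(x)$, and the partition function at $\tau=\tau_1+i\tau_2$ is
\begin{equation}
	Z_\Lambda(\tau)=|\eta(\tau)|^{-2n}\Theta_\Lambda(\tau),\qquad
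	\Theta_\Lambda(\tau)=\sum_{x\in\Lambda}e^{2\pi i\tau_1\ell(x)-2\pi\tau_2\Delta(x)}.
\end{equation}

Every Narain lattice is $h\Z^{2n}$ for some $h\in O(n,n;\R)$ \cite{CS}. The Euclidean isometries in $O(n,n;\R)$ form $O(n)\times O(n)$ and do not change the CFT. We put $\Gamma=O(n,n;\Z)$. Since $h^{-1}=gh^Tg$, we have $\|h^{-1}\|=\|h\|$.

For antisymmetric $X$ and invertible $A$, the group $O(n,n;\R)$ contains
\begin{equation}
	\uu(X)=\begin{pmatrix}I&X\\0&I\end{pmatrix},\qquad
	\lo(X)=\begin{pmatrix}I&0\\X&I\end{pmatrix},\qquad
	\dd(A)=\begin{pmatrix}A&0\\0&A^{-T}\end{pmatrix}.
\end{equation}
We call $\uu(X)$ and $\lo(X)$ \emph{shifts of size} $\|X\|$.

Two classical maps will be used. For $n=2$, put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
\begin{equation}\label{eq:iota}
	\iota\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}aI&bJ\\-cJ&dI\end{pmatrix}.
\end{equation}
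The matrix $\iota(M)$ acts as $M$ on each of the coordinate pairs $(x_1,x_4)$ and $(x_2,-x_3)$. Hence $\iota$ is multiplicative and preserves norms. For $n=3$, we identify $\R^6$ with $\wedge^2\R^4$ through the basis $e_{12},e_{13},e_{14},e_{34},e_{42},e_{23}$, where $e_{ij}=e_i\wedge e_j$. The wedge pairing is then $g$. Both maps send integer matrices to integer matrices, and
\begin{equation}\label{eq:mult}
	\iota(M)^Tg\,\iota(M)=(\det M)\,g,\qquad(\wedge^2M)^Tg\,(\wedge^2M)=(\det M)\,g.
\end{equation}

\subsection{Lattices}
For a Euclidean lattice $L$ of rank $m$, let $L^*$ be its Euclidean dual, $\vol L$ its covolume and $\lambda_1\leq\dots\leq\lambda_m$ its successive minima. Put $\rho_s(L)=\sum_{x\in L}e^{-\pi|x|^2/s^2}$. We use the standard facts \cite{CS,Ban}
\begin{gather}
	\prod_{i=1}^m\lambda_i(L)\leq m^{m/2}\vol L,\qquad\lambda_m(L)\lambda_1(L^*)\leq m,\label{eq:mink}\\
	\rho_s(L)=\frac{s^m}{\vol L}\,\rho_{1/s}(L^*),\qquad
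	\rho_t(L)\leq(t/s)^m\rho_s(L)\ \ (t\geq s),\qquad
	\lambda_1(L)\geq\frac{s}{\rho_s(L)}.\label{eq:rho}
\end{gather}
The first formula in \eqref{eq:rho} is Poisson summation. The second follows from it, and so does the third when it is applied to the multiples of a shortest vector.

We also need bases that are small together with their duals.
\begin{prop}\label{prop:basis}
	Let $L\subset\R^n$ be a lattice with $\lambda_1(L),\lambda_1(L^*)\geq1/T$, where $T\geq1$. Then $L=A\Z^n$ for a matrix $A$ with $\|A\|,\|A^{-1}\|\leq\poly(n,T)$.
\end{prop}
Seysen's theorem \cite{Seysen} gives this with the bound $Tn^{O(\log n)}$; see also \cite{BDS}. That would be enough for \eqref{eq:main} with $n$ replaced by $n^{\log n}$. The polynomial version serves here only as a tool to remove the logarithm, and we prove it in Appendix \ref{app:basis}.

\subsection{Codes}
Let $p$ be an odd prime, and let $\cC\subset F_p^{2n}$ be a linear code that is self-dual for $g$ modulo $p$. Define
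\begin{equation}
	\Lambda_p(\cC)=\frac{1}{\sqrt p}\{x\in\Z^{2n}\mid x\bmod p\in\cC\}.
\end{equation}
By \cite{Y}, the lattices $\Lambda_p(\cC)$ are exactly the Narain lattices that contain $\sqrt p\,\Z^{2n}$. We call them \emph{code lattices}. Their gap is
\begin{equation}\label{eq:codegap}
	\Delta(\Lambda_p(\cC))=\frac{1}{2p}\min\{D(\cC)^2,p^2\},
\end{equation}
where $D(\cC)$ is the least Euclidean length of an integer vector that reduces to a nonzero codeword.

A convenient source of code lattices is the set
\begin{equation}
	\cS_p=\{M/\sqrt p\mid M\text{ an integer matrix},\ M^TgM=pg\}\subset O(n,n;\R).
\end{equation}
It satisfies $\Gamma\cS_p=\cS_p$. If $f=M/\sqrt p\in\cS_p$, then $\sqrt pf^{-1}=gM^Tg$ is an integer matrix. Hence $f\Z^{2n}$ contains $\sqrt p\,\Z^{2n}$ and is a code lattice.

\subsection{Hecke operators}
Let $r\in\{2,4\}$, and give $SL_r(\Z)\backslash SL_r(\R)$ its invariant probability measure. Define $T_pF(x)$ as the average of $F(p^{-1/r}Mx)$ over the integer matrices $M$ of determinant $p$, taken modulo $SL_r(\Z)$ on the left. We quote the following bound of Clozel, Oh and Ullmo \cite{COU} (see also \cite{GM}). There are constants $c,\kappa>0$ such that
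\begin{equation}\label{eq:COU}
	\Big\|T_pF-\int F\Big\|_{L^2}\leq c\,p^{-\kappa}\|F\|_{L^2}
\end{equation}
for all primes $p$ and all square-integrable $F$. We use it through a standard consequence.

\begin{prop}\label{prop:hecke}
	Let $r\in\{2,4\}$, $a\in SL_r(\R)$ and $0<\eps\leq1$. For every prime $p\geq\poly(\|a\|,1/\eps)$ there is an integer matrix $M$ with $\det M=p$ and $\|p^{-1/r}M-a\|\leq\eps$.
\end{prop}
\begin{proof}
	Put $\beta=\eps/(4\|a\|^r)$ and $U=\{x\in SL_r(\R)\mid\|x-1\|<\beta\}$. For $x,y\in U$ we have $\|xy^{-1}-1\|\leq3\beta$. Since $\|a^{-1}\|\leq\|a\|^{r-1}$, also $\|axy^{-1}a^{-1}-1\|<1$. An integer matrix at distance less than $1$ from the identity is the identity. So $U$ and $aU$ both inject into the quotient, and their images have the same measure $\mu\geq c'\beta^{15}$, with $c'>0$ absolute.

	Let $F$ and $F'$ be the indicator functions of the images of $aU$ and $U$. By \eqref{eq:COU},
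	\begin{equation}
		\int(T_pF)F'\geq\mu^2-cp^{-\kappa}\mu,
	\end{equation}
	which is positive when $p^\kappa>c/\mu$. In that case $p^{-1/r}My=ax$ for some $x,y\in U$ and some integer matrix $M$ of determinant $p$. Thus $\|p^{-1/r}M-a\|\leq3\beta\|a\|\leq\eps$.
\end{proof}

\section{Codes for arbitrary Narain CFTs}\label{sec:main}
We assume $n\geq3$ in this section unless stated otherwise.

\subsection{A duality frame with bounded moduli}\label{sec:frame}
We first choose a good generator matrix. The exchange argument in the following proof is due to Mehra \cite{Mehra}.

\begin{prop}\label{prop:frame}
	Let $\Lambda$ be a Narain lattice and $\delta=\min\{1,\Delta(\Lambda)\}$. After a rotation in $O(n)\times O(n)$,
	\begin{equation}
		\Lambda=\dd(A)\uu(B)\Z^{2n},
	\end{equation}
	where $A$ is symmetric and positive definite, $\|A\|,\|A^{-1}\|\leq\poly(n,1/\delta)$, and $B$ is antisymmetric with $|B_{ij}|\leq1/2$.
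\end{prop}
\begin{proof}
	Among the sublattices of rank $n$ on which $g$ vanishes, choose one, $L$, of least covolume. The minimum exists because these covolumes are lengths of vectors in the lattice $\wedge^n\Lambda$. By minimality $L$ is primitive. Its span is the graph of an isometry between the two eigenspaces of $g$, so after a rotation the span is $\R^n\oplus0$.

	Write $L=A\Z^n$ with any generator matrix $A$. Since $L$ is primitive and $\Lambda$ is self-dual, the projection of $\Lambda$ to $0\oplus\R^n$ is $L^*$. Hence $\Lambda$ has a generator matrix
	\begin{equation}
		\begin{pmatrix}A&AB\\0&A^{-T}\end{pmatrix},\qquad\text{with Gram matrix }\begin{pmatrix}0&I\\I&B+B^T\end{pmatrix}\text{ for }g.
	\end{equation}
	We may add any integer matrix to $B$. As $\Lambda$ is even, we can make $B$ antisymmetric with $|B_{ij}|\leq1/2$.

	Let $w=A^{-T}z$ be a primitive vector of $L^*$. The vector $y=(ABz,w)\in\Lambda$ satisfies $\langle ABz,w\rangle=0$. So $g$ vanishes on $(L\cap w^\perp)+\Z y$, and $y$ is at distance $|w|$ from the span of $L\cap w^\perp$. Since $\vol(L\cap w^\perp)=|w|\vol L$, the new sublattice has covolume $|w|^2\vol L$. Minimality gives $\lambda_1(L^*)\geq1$.

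	We also have $\lambda_1(L)\geq\sqrt{2\Delta(\Lambda)}\geq\delta$. Proposition \ref{prop:basis} now provides a choice of $A$ with the stated bounds. Finally, a rotation $\dd(O)$ with $O\in O(n)$ replaces $A$ by the positive factor of its polar decomposition.
\end{proof}

Next we remove the metric in favour of a bounded number of shifts.

\begin{prop}\label{prop:shifts}
	Let $A$ be symmetric and positive definite with $\|A\|,\|A^{-1}\|\leq H$. Then $\dd(A)$ is a product of $20$ shifts of size at most $H^3$.
\end{prop}
\begin{proof}
	Conjugation by $\dd(O)$ with $O\in O(n)$ takes shifts to shifts of the same size. We may therefore assume $A=\diag(e^{a_1},\dots,e^{a_n})$ with $|a_i|\leq\log H$.

	Divide the indices into triples and at most two remaining indices. Give the remaining indices distinct partners in the first triple. For each remaining index $j$ with partner $i$, subtract $a_j(e_i+e_j)$ from the vector $a$. The result $a'$ is supported on the triples, and $|a'_i|\leq2\log H$. On a triple $\{i,j,k\}$ it equals
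	\begin{equation}
		x_{ij}(e_i+e_j)+x_{jk}(e_j+e_k)+x_{ki}(e_k+e_i),\qquad x_{ij}=\tfrac12(a'_i+a'_j-a'_k),
	\end{equation}
	with $x_{jk}$ and $x_{ki}$ defined cyclically. Thus $A$ is a product of four diagonal matrices of the following kind. Each is $1$ outside a family of disjoint pairs of indices, and on each pair it is a scalar $t\in[H^{-3},H^3]$ that depends on the pair.

	On one pair, $\dd(tI)=\iota(\diag(t,t^{-1}))$, and
	\begin{equation}
		\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}=
		\begin{pmatrix}1&t\\0&1\end{pmatrix}
		\begin{pmatrix}1&0\\-t^{-1}&1\end{pmatrix}
		\begin{pmatrix}1&t-1\\0&1\end{pmatrix}
		\begin{pmatrix}1&0\\1&1\end{pmatrix}
		\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
	\end{equation}
	The map $\iota$ sends these five factors to shifts of size at most $H^3$. Disjoint pairs can be treated simultaneously, so $4\times5$ shifts suffice.
\end{proof}

\subsection{Construction of the code}\label{sec:approx}
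For $t>0$, define the $n\times n$ matrix
\begin{equation}
	A_t=\begin{cases}\diag(t,\dots,t,t)&n\text{ even},\\ \diag(t,\dots,t,1)&n\text{ odd}.\end{cases}
\end{equation}
The next proposition is the central step. It moves a product of shifts to a lattice that is diagonal in a small integral basis.

\begin{prop}\label{prop:diag}
	Let $h_0$ be a product of $21$ shifts of size at most $H$, where $H\geq1$, and let $0<\eps\leq1$. There are $h_1\in O(n,n;\R)$, $\gamma\in\Gamma$ and $t>0$ such that
	\begin{equation}\label{eq:diag}
		h_1h_0\Z^{2n}=\gamma\,\dd(A_t)\Z^{2n},\qquad\|h_1-1\|\leq\eps,\qquad\|\gamma\|,\,t,\,t^{-1}\leq\poly(n,H,1/\eps).
	\end{equation}
\end{prop}
\begin{proof}
	\textbf{(rounding)} Let $X_1,\dots,X_{21}$ be the matrices in the shifts, and put $K=\lceil21n(H+2)^{41}/\eps\rceil$. By Bertrand's postulate, choose primes $k_j$ with $2^{j-1}K<k_j\leq2^jK$. Let $n'$ be the largest even number not exceeding $n$.

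	Choose an antisymmetric integer matrix $Y_j$ whose entries differ from those of $k_jX_j$ by at most $1$, and whose upper left $n'\times n'$ block is invertible modulo $k_j$. This is possible because each entry above the diagonal has at least two consecutive admissible values. The Pfaffian is a nonzero polynomial modulo $k_j$ of degree at most one in each variable, so it cannot vanish on a whole product of two-element sets.

	Let $q_j$ be the $j$-th shift with $X_j$ replaced by $Y_j/k_j$. Put $q=q_1\cdots q_{21}$ and $h_1=qh_0^{-1}$. From $\|Y_j/k_j-X_j\|\leq n/K\leq1$ we get
	\begin{equation}
		\|h_1-1\|\leq21(H+2)^{20}\,\frac nK\,(H+1)^{21}\leq\eps.
	\end{equation}
	It remains to describe the rational lattice $q\Z^{2n}$.

	\textbf{(one prime)} Fix $j$, and write $k=k_j$ and $Y=Y_j$. Let $R=R_j$ be the ring of rational numbers with denominator prime to $k$.

	If $n$ is even, $Y$ is invertible over $R$. The substitution $a=kx+Yy$, $b=-Y^{-1}x$ is then a bijection of $R^{2n}$, and it gives
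	\begin{equation}
		\uu(Y/k)R^{2n}=\{(x+Yy/k,\,y)\}=\{(a/k,\,Y^{-1}a+kb)\}=\lo(kY^{-1})\,\dd(A_{1/k})R^{2n}.
	\end{equation}
	If $n$ is odd, write $Y=\left(\begin{smallmatrix}Y'&z\\-z^T&0\end{smallmatrix}\right)$, and put $v=Y'^{-1}z$ and $P_v=\left(\begin{smallmatrix}I&0\\v^T&1\end{smallmatrix}\right)$. Then $Y=P_v(Y'\oplus0)P_v^T$, so $\uu(Y/k)$ is the conjugate of $\uu((Y'\oplus0)/k)$ by $\dd(P_v)$. The even case gives
	\begin{equation}
		\uu(Y/k)R^{2n}=\dd(P_v)\,\lo(kY'^{-1}\oplus0)\,\dd(A_{1/k})R^{2n}.
	\end{equation}
	Conjugation by $g$ exchanges $\uu$ and $\lo$ and sends $\dd(A)$ to $\dd(A^{-T})$. This gives the corresponding formulas for $\lo(Y/k)$, with $A_k$ in place of $A_{1/k}$.

	Call the matrices $\uu(X)$, $\lo(X)$, $\dd(P_v)$ and $\dd(P_v^{-T})$ \emph{elementary}. Each is the identity plus a matrix that depends linearly, with integer coefficients, on the parameters $X_{ab}$ ($a<b$) or $v_a$. It lies in $\Gamma$ when the parameters are integers. We have shown that
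	\begin{equation}
		q_jR_j^{2n}=\phi_j\,\dd(A_{t_j})R_j^{2n},\qquad t_j\in\{k_j,k_j^{-1}\},
	\end{equation}
	where $\phi_j$ is a product of at most two elementary matrices over $R_j$. For $i\neq j$, the shift $q_i$ is elementary over $R_j$. With $t=\prod_jt_j$ we therefore have
	\begin{equation}\label{eq:local}
		qR_j^{2n}=\psi_j\,\dd(A_t)R_j^{2n},\qquad\psi_j=q_1\cdots q_{j-1}\phi_j,
	\end{equation}
	and $\psi_j$ is a product of at most $22$ elementary matrices over $R_j$.

	\textbf{(all primes)} Put $N=\prod_jk_j$. Replace each parameter in each elementary factor of $\psi_j$ by an integer of absolute value at most $N^2$. By the Chinese remainder theorem, we can take this integer congruent to the parameter modulo $k_j^2$, and to zero modulo $k_i^2$ for all $i\neq j$. This produces $\gamma_j\in\Gamma$. The product $\gamma=\gamma_1\cdots\gamma_{21}$ satisfies
	\begin{equation}
		\gamma\equiv\psi_j\pmod{k_j^2}\quad\text{for all }j,\qquad\|\gamma\|\leq(1+nN^2)^{462}.
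	\end{equation}

	The module $\dd(A_t)R_j^{2n}$ lies between $k_jR_j^{2n}$ and $k_j^{-1}R_j^{2n}$. It is thus preserved by every matrix over $R_j$ that is congruent to the identity modulo $k_j^2$, and in particular by $\psi_j^{-1}\gamma$ and its inverse. So \eqref{eq:local} still holds with $\gamma$ in place of $\psi_j$.

	Hence $q\Z^{2n}$ and $\gamma\,\dd(A_t)\Z^{2n}$ have the same localization at each $k_j$. At every other prime, both have the same localization as $\Z^{2n}$. The two lattices are therefore equal. The bounds in \eqref{eq:diag} follow from $t,t^{-1}\leq N\leq(2^{21}K)^{21}$.
\end{proof}

The prime $p$ enters only now, and only through blocks of bounded size.

\begin{prop}\label{prop:blocks}
	Let $t>0$ and $0<\eps\leq1$. For every prime $p\geq\poly(\max\{t,t^{-1}\},1/\eps)$ there is $f\in\cS_p$ with $\|f-\dd(A_t)\|\leq\eps$.
\end{prop}
\begin{proof}
	Group the bosons in pairs, with one final triple if $n$ is odd. Then $\dd(A_t)$ is an orthogonal direct sum of the blocks
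	\begin{equation}
		\dd(\diag(t,t))=\iota(\diag(t,t^{-1})),\qquad\dd(\diag(t,t,1))=\wedge^2\diag(t,1,1,t^{-1}).
	\end{equation}
	Apply Proposition \ref{prop:hecke} to the two diagonal matrices on the right, with accuracy $\eps/(3\max\{t,t^{-1}\})$. This gives integer matrices $M_2$ and $M_4$ of determinant $p$.

	Replace the blocks by $\iota(M_2)/\sqrt p$ and $(\wedge^2M_4)/\sqrt p=\wedge^2(p^{-1/4}M_4)$. By \eqref{eq:mult}, their direct sum $f$ lies in $\cS_p$. The error in each block is at most $\eps$, since $\iota$ preserves norms and $\|\wedge^2a-\wedge^2b\|\leq(\|a\|+\|b\|)\|a-b\|$. The norm of a direct sum is the largest norm of a block.
\end{proof}

We can now prove the main result.

\begin{prop}\label{prop:main}
	There is an absolute constant $C\geq1$ with the following property. Let $n\geq3$, let $\Lambda\subset\R^{2n}$ be a Narain lattice, and let $0<\eps\leq1$. For every prime
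	\begin{equation}
		p\geq\left(\frac{n}{\eps\min\{1,\Delta(\Lambda)\}}\right)^{C}
	\end{equation}
	there are a self-dual code $\cC\subset F_p^{2n}$ and $h\in O(n,n;\R)$ such that
	\begin{equation}
		\Lambda_p(\cC)=h\Lambda,\qquad\|h\|^2\leq1+\eps.
	\end{equation}
	In particular, for every $x\in\Lambda$,
	\begin{equation}\label{eq:spectrum}
		\ell(hx)=\ell(x),\qquad\frac{\Delta(x)}{1+\eps}\leq\Delta(hx)\leq(1+\eps)\Delta(x).
	\end{equation}
\end{prop}
\begin{proof}
	Put $\delta=\min\{1,\Delta(\Lambda)\}$. A rotation in $O(n)\times O(n)$ can be absorbed into $h$ without changing its norm. By Propositions \ref{prop:frame} and \ref{prop:shifts}, we may thus assume $\Lambda=h_0\Z^{2n}$, where $h_0$ is a product of $21$ shifts of size at most $\poly(n,1/\delta)$.

	Proposition \ref{prop:diag} gives
	\begin{equation}
		h_1\Lambda=\gamma\,\dd(A_t)\Z^{2n},\qquad\|h_1-1\|\leq\eps/10,\qquad\|\gamma\|,\,t,\,t^{-1}\leq\poly(n,1/\delta,1/\eps).
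	\end{equation}
	If $p\geq\poly(n,1/\delta,1/\eps)$, Proposition \ref{prop:blocks} gives $f\in\cS_p$ with
	\begin{equation}
		\|f-\dd(A_t)\|\leq\frac{\eps}{10\|\gamma\|^2\max\{t,t^{-1}\}}.
	\end{equation}
	Then $h_2=\gamma f\,\dd(A_t)^{-1}\gamma^{-1}$ lies in $O(n,n;\R)$ and satisfies $\|h_2-1\|\leq\eps/10$.

	For $h=h_2h_1$ we obtain $h\Lambda=\gamma f\Z^{2n}$. This is a code lattice because $\gamma f\in\cS_p$. Moreover $\|h\|^2\leq(1+\eps/10)^4\leq1+\eps$. Finally, \eqref{eq:spectrum} follows from $h^Tgh=g$ and $\|h^{-1}\|=\|h\|$.
\end{proof}

\subsection{Consequences for the gap and the partition function}\label{sec:quantities}
Recall that $\Delta_*(n)$ is the supremum of the gap over all Narain lattices, and that $\Delta_p(n)$ is its maximum over code lattices on $F_p$.

\begin{prop}\label{prop:gap}
	For every $n\geq3$ and every odd prime $p$,
	\begin{equation}
		0\leq\Delta_*(n)-\Delta_p(n)\leq2n^2p^{-1/C}.
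	\end{equation}
	For $n=2$, $\lim_{p\to\infty}\Delta_p(2)=1/\sqrt3$.
\end{prop}
\begin{proof}
	The lattice $\Z^{2n}$ and \eqref{eq:mink} give $1/2\leq\Delta_*(n)\leq n$. Put $\eps=2np^{-1/C}$. If $\eps>1$ there is nothing to prove. Otherwise Proposition \ref{prop:main} applies to every $\Lambda$ with $\Delta(\Lambda)\geq1/2$, and gives
	\begin{equation}
		\Delta_p(n)\geq\frac{\Delta(\Lambda)}{1+\eps}\geq\Delta(\Lambda)-n\eps.
	\end{equation}
	Taking the supremum over $\Lambda$ proves the first claim.

	For $n=2$, the bound $\Delta_p(2)\leq1/\sqrt3$ is proved in \cite{Y}. Choose $a\in SL_2(\R)$ such that $a\Z^2$ is hexagonal. The lattice $\iota(a)\Z^4$ is isometric to two copies of $a\Z^2$, so its gap is $1/\sqrt3$. By Proposition \ref{prop:hecke} and \eqref{eq:mult}, $\iota(a)$ is a limit of elements of $\cS_p$ as $p\to\infty$.
\end{proof}

For $n=1$ there are only two self-dual codes, and $\Delta_p(1)=1/(2p)$. Together with the known values of $\Delta_*(n)$, this gives Table \ref{tab:limit}.

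For large $n$, every prime $p\geq n^{3C}$ brings the best code theory within $2/n$ of the optimal gap. This holds although $\Delta_*(n)$ itself is unknown, so any lower bound for Narain CFTs transfers to codes on fields of polynomial size. The result can also be read as a statement about codes. For $p>2n$, \eqref{eq:codegap} and $\Delta\leq n$ give $D(\cC)^2=2p\Delta$. Hence
\begin{equation}
	\max_{\cC}D(\cC)^2=2p\left(\Delta_*(n)-O(n^2p^{-1/C})\right)\qquad(n\geq3),
\end{equation}
with an absolute implied constant.

One code also approximates the partition function at all values of $\tau$ simultaneously.

\begin{prop}
	For the code in Proposition \ref{prop:main} and every $\tau$ in the upper half-plane,
	\begin{equation}
		\left|Z_{\Lambda_p(\cC)}(\tau)-Z_\Lambda(\tau)\right|\leq\left((1+\eps)^n-(1+\eps)^{-n}\right)|\eta(\tau)|^{-2n}\Theta_\Lambda(i\tau_2).
	\end{equation}
\end{prop}
\begin{proof}
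	By \eqref{eq:spectrum}, the terms of $x$ and $hx$ have the same phase. Their absolute values both lie between $e^{-2\pi\tau_2(1+\eps)\Delta(x)}$ and $e^{-2\pi\tau_2\Delta(x)/(1+\eps)}$. The two theta functions therefore differ by at most
	\begin{equation}
		\Theta_\Lambda\big(i\tau_2/(1+\eps)\big)-\Theta_\Lambda\big(i\tau_2(1+\eps)\big).
	\end{equation}
	Since $\Theta_\Lambda(iy)=\rho_{1/\sqrt y}(\Lambda)$, the second formula in \eqref{eq:rho} with $m=2n$ completes the proof.
\end{proof}
On the imaginary axis this is a relative error $O(n\eps)$ at every temperature, provided $\eps\leq1/n$. By \cite{Y}, the approximating function is an enumerator polynomial of $\cC$ evaluated on theta functions.

\subsection{The size of the field}\label{sec:sharp}
Apart from the value of $C$, the hypotheses of Proposition \ref{prop:main} cannot be weakened. By \eqref{eq:codegap}, the gap of a code lattice is a positive multiple of $1/(2p)$ and is at most $p/2$. On the other hand, $\dd(\diag(a,1,\dots,1))\Z^{2n}$ has gap $a^2/2$ for $0<a\leq1$. This has the following consequences.
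\begin{itemize}
	\item Approximating every theory with $\Delta\geq1/2$ at $\eps=1$ requires $p\geq\Delta_*(n)$. This is at least $(1+o(1))\,n/(2\pi e)$ by \cite{ACHT}.
	\item Approximating a theory of gap $\Delta$ at $\eps=1$ requires $p\geq1/(4\Delta)$.
	\item A theory of gap $1/2-1/(4p)$ cannot be approximated on $F_p$ with $\eps<1/(2p)$.
	\item For $n=1,2$ the conclusion is false for small $\eps$ and all $p$, by Table \ref{tab:limit}.
\end{itemize}
Similarly, $3/4$ is not a multiple of $1/(2p)$ for odd $p$. Hence $\Delta_*(3)-\Delta_p(3)\geq1/(4p)$, and the convergence in Proposition \ref{prop:gap} cannot be faster than a power of $p$.

\section{Conclusion}
We have shown that self-dual codes on $F_p$ approximate every Narain CFT with $n\geq3$, for every prime $p$ that is polynomially large in the central charge, the inverse accuracy and the inverse gap. Maximizing the spectral gap over Narain moduli space is therefore equivalent, up to a vanishing error, to maximizing the Euclidean distance of self-dual codes on a field of size polynomial in $n$.

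We have not optimized $C$, and the value implicit in the proof is very large. It would be interesting to know whether $p=O(n)$ already suffices to approach $\Delta_*(n)$ up to a factor $1+o(1)$. Our result concerns density and not measure. It leaves open whether the uniform ensemble of codes is close to the Narain ensemble when $p$ is polynomial in $n$.

\appendix
\section{A proof of Proposition \ref{prop:basis}}\label{app:basis}
Write $L\sim_PL'$ if $L'=\varphi L$ for a linear isomorphism $\varphi$ with $\|\varphi\|,\|\varphi^{-1}\|\leq P$. The constants multiply under composition. For orthogonal direct sums, one takes their maximum. We must show $L\sim_{\poly(n,T)}\Z^n$.

Call a lattice \emph{unitriangular} if it is $U\Z^m$ for a real upper triangular matrix $U$ with unit diagonal. If a lattice has a basis with all Gram--Schmidt lengths in $[1/P,P]$, then it is $\sim_P$ a unitriangular lattice: pass to the Gram--Schmidt frame and rescale the coordinates. So the two propositions below together imply Proposition \ref{prop:basis}. The first uses Gaussian sums in the manner of \cite{Ban}. The second ends with a version of the Eilenberg swindle.

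\begin{prop}
	Under the hypotheses of Proposition \ref{prop:basis}, $L$ has a basis whose Gram--Schmidt lengths and their inverses are at most $\poly(n,T)$.
\end{prop}
\begin{proof}
	\textbf{(normalization)} Put $\sigma=\max\{100,nT^2\}$. By \eqref{eq:mink} for $L$ and $L^*$, the number $(\vol L)^{1/n}$ and its inverse are at most $\sqrt n\,T$. We may therefore rescale so that $\vol L=1$, and then $\lambda_1(L),\lambda_1(L^*)\geq\sqrt n/\sigma$.

	By packing, a lattice of rank $m$ has at most $(1+2\xi/\lambda_1)^m$ vectors of length at most $\xi$. Summing over shells gives
	\begin{equation}
		\rho_{1/\sigma}(L),\ \rho_{1/\sigma}(L^*)\leq1+\sum_{k\geq1}\big((2k+3)e^{-\pi k^2}\big)^n\leq2.
	\end{equation}
	Call a lattice $L$ of rank $m\leq n$ \emph{admissible} if
	\begin{equation}
		1\leq\vol L\leq\sigma^{40},\qquad\rho_{1/\sigma}(L)\leq2,\qquad\rho_{1/\sigma}(L^*)\leq\sigma^{16}.
	\end{equation}
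	Our lattice is admissible. We show by induction on $m$ that every admissible lattice has a basis with Gram--Schmidt lengths in $[\sigma^{-80},\sigma^{80}]$. This property passes to the dual lattice, by taking the dual basis in reverse order.

	For an admissible lattice, \eqref{eq:mink} and \eqref{eq:rho} give
	\begin{equation}
		\lambda_1(L)\geq\sigma^{-2},\qquad\lambda_1(L^*)\geq\sigma^{-17},\qquad\lambda_m(L)\leq\sigma^{18}.
	\end{equation}
	If $m<160$, take a Korkine--Zolotarev basis. Its Gram--Schmidt lengths lie between $(\sqrt3/2)^m\lambda_1\geq\sigma^{-8}$ and $\lambda_m$, as required.

	\textbf{(a random hyperplane)} Let $m\geq160$, and put $\nu=\vol L$, $R=\sigma^{40}\nu$ and $r=\lfloor m/4\rfloor$. Choose independent $u_1,\dots,u_m\in L$ with $|u_i|=\lambda_i$. By \eqref{eq:mink},
	\begin{equation}
		\lambda_{m-r}^{r+1}\leq\sigma^{m/2}\sigma^{40}\sigma^{2m},\qquad\text{so}\quad\lambda_{m-r}\leq\sigma^{11}.
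	\end{equation}
	Let $W\subset L^*$ be the sublattice of rank $r$ orthogonal to $u_1,\dots,u_{m-r}$.

	Take $v=\sum_i\xi_iu_i$, where the $\xi_i$ are independent and uniform in $\{1,\dots,N_i\}$, with
	\begin{equation}
		N_i=\lfloor R/(\sigma\lambda_i)\rfloor\geq R/(\sigma^2\lambda_i).
	\end{equation}
	Then $0<|v|\leq R$. If $\langle u_i,w\rangle\neq0$, at most one value of $\xi_i$ gives $\langle v,w\rangle=0$ once the other coefficients are fixed. Hence, for $w\in L^*$,
	\begin{equation}\label{eq:prob}
		\Pr[\langle v,w\rangle=0]\leq\begin{cases}\sigma^{20}/R&w\neq0,\\ \sigma^{13}/R&w\notin W.\end{cases}
	\end{equation}
	Let $v_0\in L$ be primitive and parallel to $v$, and put $L'=L^*\cap v^\perp$. Then $L'^*$ is the projection of $L$ to $v^\perp$, and
	\begin{equation}
		\vol L'=|v_0|/\nu\leq R/\nu=\sigma^{40}.
	\end{equation}
	We show that each of the other three conditions for $L'$ to be admissible fails with probability at most $1/\sigma$.

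	First, \eqref{eq:prob} gives $\mathbb E[\rho_{1/\sigma}(L')-1]\leq\sigma^{36}/R\leq\sigma^{-4}$. Markov's inequality then bounds the probability that $\rho_{1/\sigma}(L')>2$.

	Second, \eqref{eq:rho} gives
	\begin{equation}
		\rho_{1/\sigma}(L'^*)\leq\sigma^{1-m}\frac R\nu\,\rho_\sigma(L'),\qquad
		\rho_\sigma(W)\leq\sigma^{2r+16},\qquad
		\rho_\sigma(L^*)\leq2\sigma^m\nu.
	\end{equation}
	Using \eqref{eq:prob} for the vectors outside $W$, we find
	\begin{equation}
		\mathbb E\,\rho_{1/\sigma}(L'^*)\leq\sigma^{1-m}\frac R\nu\left(\rho_\sigma(W)+\frac{\sigma^{13}}{R}\rho_\sigma(L^*)\right)\leq\sigma^{57-m/2}+2\sigma^{14}\leq\sigma^{15}.
	\end{equation}
	So $\rho_{1/\sigma}(L'^*)>\sigma^{16}$ has probability at most $1/\sigma$.

	Third, $L$ has at most $(\sigma^3\nu)^m$ vectors of length less than $\nu$. On a given line through the origin, $\xi_1$ determines $v$. So $v$ lies on that line with probability at most $\prod_{i\geq2}N_i^{-1}\leq(\sigma^{20}/R)^{m-1}$. Therefore
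	\begin{equation}
		\Pr[\vol L'<1]=\Pr[|v_0|<\nu]\leq(\sigma^3\nu)^m(\sigma^{20}\nu)^{1-m}\leq\sigma^{60-17m}\leq1/\sigma.
	\end{equation}

	\textbf{(induction)} Since $3/\sigma<1$, some choice of $v$ makes $L'$ admissible. For this choice $1\leq\nu\leq|v_0|\leq R\leq\sigma^{80}$. By induction, $L'$ has a basis with Gram--Schmidt lengths in $[\sigma^{-80},\sigma^{80}]$, and hence so does $L'^*$. The vector $v_0$, followed by lifts to $L$ of this basis of $L'^*$, is the required basis of $L$.
\end{proof}

\begin{prop}
	Every unitriangular lattice of rank $n$ is $\sim_{\poly(n)}\Z^n$.
\end{prop}
\begin{proof}
	\textbf{(splitting)} Let $E=V\Z^m$ and $F=U\Z^{2m}$ be any unitriangular lattices. We claim that
	\begin{equation}\label{eq:split}
		F\sim_{\poly(m)}E\oplus E'\quad\text{for some unitriangular }E'\text{ of rank }m.
	\end{equation}
	Divide the coordinates of $\R^{2m}$ into $m$ consecutive pairs. Integer column operations make the off-diagonal entry of each diagonal $2\times2$ block of $U$ at most $1/2$ in absolute value. Multiplying on the left by the inverse of the block diagonal part costs a constant factor. We may thus assume that these blocks are identity matrices.

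	Put $K=2m$. We construct block upper triangular integer matrices $X$ and $Y$, of sizes $2m\times m$ and $m\times2m$. Their blocks $X_{ij}$ and $Y_{ij}$ are columns and rows of length two, with $X_{ii}=(1,0)^T$ and $Y_{ii}=(1,K)$. Define
	\begin{equation}
		S=UXV^{-1},\qquad Q=VYU^{-1}.
	\end{equation}
	These are block upper triangular, with the same diagonal blocks as $X$ and $Y$. For $i<j$ we require that $(YX)_{ij}=0$, that the entries of $Q_{ij}$ are at most $1/2$ in absolute value, and that those of $S_{ij}$ are at most $K$.

	We use induction on $j-i$. The differences $S_{ij}-X_{ij}$ and $Q_{ij}-Y_{ij}$ depend only on blocks that are already chosen. So we can choose $Y_{ij}$, and provisionally $X_{ij}$, so that all entries of $Q_{ij}$ and $S_{ij}$ are at most $1/2$ in absolute value. Now $QS=V(YX)V^{-1}$, and $YX$ agrees with the identity at all positions closer to the diagonal. Hence $b=(QS)_{ij}$ equals the integer $(YX)_{ij}$. Expanding $(QS)_{ij}=\sum_kQ_{ik}S_{kj}$ gives
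	\begin{equation}
		|b|\leq\frac{1+K}{2}+\frac12+(m-2)K\leq mK.
	\end{equation}
	Write $b=b_1+Kb_2$ with integers $|b_1|,|b_2|\leq m$, and subtract $(b_1,b_2)^T$ from $X_{ij}$. This makes $(YX)_{ij}=0$ and leaves the entries of $S_{ij}$ at most $m+1/2\leq K$ in absolute value. The induction is complete.

	We now have $SE\subset F$, $QF\subset E$, $QS=1$ and $\|S\|,\|Q\|\leq\poly(m)$. The map $x\mapsto(Qx,x-SQx)$ has inverse $(y,z)\mapsto Sy+z$, so
	\begin{equation}
		F\sim_{\poly(m)}E\oplus(F\cap\ker Q).
	\end{equation}
	The columns of $X$ together with $e_2,e_4,\dots,e_{2m}$ form a basis of $\Z^{2m}$. Hence the vectors $c_i=(1-SQ)Ue_{2i}$ form a basis of $F\cap\ker Q$.

	The last nonzero coordinate of $c_i$ is in position $2i$ and equals $1$, so its Gram--Schmidt length is at least $1$. Also, $1-SQ$ maps the span of $e_1,\dots,e_{2i-2}$ into the span of $c_1,\dots,c_{i-1}$, and $Ue_{2i}-e_{2i}$ lies in the former span. So the Gram--Schmidt length of $c_i$ is at most $\|1-SQ\|$. This proves \eqref{eq:split}.

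	\textbf{(halving and complements)} A unitriangular lattice of rank $r\geq1$ is $\sim_{\poly(r)}$ the direct sum of $\Z$ and a unitriangular lattice of rank $r-1$. To see this, reduce the entries above the diagonal in the last column to absolute value at most $1/2$, and remove them by a shear. Combining this with \eqref{eq:split}, we find $P=\poly(n)$ such that every unitriangular $E$ of rank $r\leq n$ satisfies
	\begin{equation}\label{eq:two}
		E\sim_P\Z^{r-\lfloor r/2\rfloor}\oplus E',\qquad E\oplus E^c\sim_P\Z^{2r}.
	\end{equation}
	Here $E'$ is unitriangular of rank $\lfloor r/2\rfloor$, and $E^c$ has rank $r$. The first relation is \eqref{eq:split} with a standard lattice as the summand. The second is \eqref{eq:split} with $F=\Z^{2r}$.

	\textbf{(cancellation)} Let $E_0$ be the given lattice, and put $E_{j+1}=E_j'$. The rank of $E_j$ is $r_j=\lfloor n/2^j\rfloor$, so the sequence ends with the zero lattice. Composing all the halving steps would cost $P^{\log_2n}$. Instead we perform them in parallel.

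	By \eqref{eq:two}, for every $j$,
	\begin{equation}
		E_j\oplus E_{j+1}^c\sim_P\Z^{r_j-r_{j+1}}\oplus E_{j+1}\oplus E_{j+1}^c\sim_P\Z^{r_j+r_{j+1}}.
	\end{equation}
	Since $\sum_{j\geq3}2r_j\leq2r_2\leq n-r_2$, the integer $a=n-r_2-\sum_{j\geq3}2r_j$ is nonnegative. Therefore
	\begin{equation}
	\begin{aligned}
		E_0&\sim_{P^2}\Z^{n-r_2}\oplus E_2
		\sim_P\Z^a\oplus E_2\oplus\bigoplus_{j\geq3}(E_j^c\oplus E_j)\\
		&=\Z^a\oplus\bigoplus_{j\geq2}(E_j\oplus E_{j+1}^c)\sim_{P^2}\Z^n.
	\end{aligned}
	\end{equation}
	Thus $E_0\sim_{P^5}\Z^n$.
\end{proof}

\end{document}
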